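\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cV}{\mathcal V}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fB}{\mathfrak B}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Rad}{\operatorname{Rad}}
\newcommand{\eps}{\varepsilon}

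\title[Kazhdan constants of residually finite groups]{Kazhdan constants for
bounded generating sets of residually finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Kazhdan constants of an infinite finitely generated linear group are
known to tend to $0$ along suitable generating sets of bounded size.
We prove the same for every $d$-generated group with infinitely many
maximal subgroups of finite index, using at most $2d+8$ generators.
Hence the profinite completion of a uniformly Kazhdan group is virtually
a product of finitely many pro-$p$ groups. The proof rests on an inverse
theorem for uniform expansion. If all connected Cayley graphs of a finite
$d$-generated group on at most $d+8$ generators are expanders, then a
subgroup of bounded index is built from a nilpotent group, at most five
abelian layers, and a product of simple groups of Lie type of bounded rank.
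\end{abstract}

\maketitle

\section{Introduction}

For a group $\Gamma$ with a finite generating set $S$, not necessarily
symmetric, put
\[
 \kappa(\Gamma,S)=\inf_{\pi}\ \inf_{\|\xi\|=1}\ \max_{s\in S}
 \|\pi(s)\xi-\xi\|,
\]
where $\pi$ runs over the unitary representations without nonzero
invariant vectors. Allowing only representations with finite image gives
a constant $\tau(\Gamma,S)\geq\kappa(\Gamma,S)$. We write
\[
 \kappa_{\leq k}(\Gamma)
 =\inf_{\substack{\langle S\rangle=\Gamma\\ |S|\leq k}}\kappa(\Gamma,S),
 \qquad
 \kappa_{\mathrm u}(\Gamma)=\inf_k\kappa_{\leq k}(\Gamma),
\]
and define $\tau_{\leq k}$ and $\tau_{\mathrm u}$ in the same way.
The group is \emph{uniformly Kazhdan} if $\kappa_{\mathrm u}(\Gamma)>0$.

Lubotzky \cite{Lubotzky} asked whether property $(T)$ is uniform in this
sense. Gelander and \.Zuk \cite{GZ} gave the first counterexamples, and
Osin \cite{Osin} showed that no infinite hyperbolic group is uniformly
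Kazhdan. Lubotzky and Yao \cite{LY} proved that $\tau_{\mathrm u}=0$ for
every infinite finitely generated linear group. Yao \cite{Yao} then
obtained $\kappa_{\leq2}(\SL_n(\Z))=0$ for $n\geq3$. Gelander, Lubotzky
and Yao \cite{GLY} proved that $\kappa_{\leq d+2}=0$ for infinite
$d$-generated linear groups and for $d$-generated non-elementary
convergence groups. On the other hand, infinite uniformly Kazhdan groups
exist by a small cancellation construction of Osin and Sonkin \cite{OS}.

The motivation for the question comes from expanders, so the groups that
matter most are those with many finite quotients. Our main result
replaces linearity by a mild condition on these quotients.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a $d$-generated group with infinitely many maximal
subgroups of finite index. Then
\[
 \kappa_{\leq 2d+8}(\Gamma)=0
 \qquad\text{and}\qquad
 \tau_{\mathrm u}(\Gamma)=0.
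\]
If, in addition, $\Gamma$ has no infinite linear quotient, then
$\tau_{\leq2d+8}(\Gamma)=0$.
\end{theorem}

The hypothesis fails exactly when the profinite completion
$\widehat\Gamma$ has open Frattini subgroup, that is, when
$\widehat\Gamma$ is virtually a direct product of finitely many pro-$p$
groups. So the theorem applies whenever infinitely many primes divide the
orders of the finite quotients of $\Gamma$. It also applies to every
finitely generated residually finite group that is not virtually
residually nilpotent.

We do not settle the excluded case. It remains open whether an infinite
residually finite group can be uniformly Kazhdan, and whether a residually
finite group can satisfy $\tau_{\mathrm u}>0=\kappa_{\mathrm u}$, as asked
in \cite{LY}. Theorem~\ref{thm:main} reduces both questions to that case.

Theorem~\ref{thm:main} is deduced from a result on finite groups.
Lubotzky and Weiss \cite{LW} asked whether expansion of Cayley graphs is
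independent of the choice of boundedly many generators. This fails for
certain semidirect products \cite{ALW} and for symmetric groups
\cite{Kassabov}, and simple groups of unbounded rank always have
non-expanding generating sets of bounded size \cite{Somlai}.
In contrast, simple groups of Lie type of bounded rank are conjectured to
expand uniformly over all generating sets \cite{Breuillard}. Over prime
fields this is known for most primes \cite{BG,BB}. We prove a converse
that applies to arbitrary finite groups. Here $\Phi(G)$ is the Frattini
subgroup.

\begin{theorem}\label{thm:finite}
For every $d\geq1$ and $\eps>0$ there is an integer $n$ with the following
property. Let $G$ be a finite $d$-generated group with
$\kappa_{\leq d+8}(G)\geq\eps$. Then $G$ has normal subgroups
$R\leq G_0$ such that
\begin{enumerate}[label=\textup{(\roman*)}]
 \item $[G:G_0]\leq n$;
 \item $G_0/R$ is a direct product, possibly empty, of simple groups of
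 Lie type of rank at most $n$;
 \item the fifth derived subgroup of $R$ is nilpotent.
\end{enumerate}
Moreover, $|G/\Phi(G)|$ is bounded in terms of $d$, $\eps$ and $|G_0/R|$.
\end{theorem}

For solvable groups, one extra generator suffices.

\begin{theorem}\label{thm:solvable}
If $G$ is a finite $d$-generated solvable group with
$\kappa_{\leq d+1}(G)\geq\eps$, then $|G/\Phi(G)|$ is bounded in terms of
$d$ and $\eps$. In particular, $G$ has a nilpotent normal subgroup of
bounded index.
\end{theorem}

The idea is to test uniform expansion on one chief factor at a time.
Nonabelian chief factors are handled directly, using the classification
of finite simple groups. For a complemented abelian chief factor $V$,
uniform expansion forces every nonzero matrix coefficient
$g\mapsto\xi(gv)$ to be nonzero on a definite proportion of $G$. This
excludes highly imprimitive modules. It does not obviously exclude towers
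of primitive modules, in which each extraspecial group acts on the next
through a Heisenberg representation, and these towers are the main
difficulty.

We exclude them by using three consecutive layers. The third layer
provides a small subgroup with few conjugates. From it we construct two
isotropic subspaces $L,L'$ of the second layer such that \emph{every}
translate of $L$ meets $L'$ in a large subspace. The corresponding abelian
subgroups then give a matrix coefficient of the first layer that vanishes
almost everywhere. In passing to infinite groups, we use the theorems of
\cite{LY,GLY} for linear quotients; we do not reprove them.

Section~\ref{sec:estimates} contains the elementary estimates, and
Section~\ref{sec:nonabelian} treats nonabelian chief factors.
Sections~\ref{sec:isotropic} and~\ref{sec:sparse} construct the isotropic
subspaces and the sparse matrix coefficients. They are applied to abelian
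chief factors in Section~\ref{sec:abelian}, and the proofs are completed
in Section~\ref{sec:proofs}. Throughout, $F(G)$ and $\Rad(G)$ denote the
Fitting subgroup and the solvable radical of a finite group, and all
probabilities refer to uniform measures.

\section{Elementary estimates for Kazhdan constants}\label{sec:estimates}

We begin with the passage to quotients. Part (i) below is the argument of
\cite[Lemma~2.1]{LY}.

\begin{lemma}\label{lem:lift}
Let $\Delta$ be a quotient of a $d$-generated group $\Gamma$, and let
$k\geq d$.
\begin{enumerate}[label=\textup{(\roman*)}]
 \item $\kappa_{\leq k+d}(\Gamma)\leq\kappa_{\leq k}(\Delta)$ and
 $\tau_{\leq k+d}(\Gamma)\leq\tau_{\leq k}(\Delta)$.
 \item If $\Gamma$ is finite, then
 $\kappa_{\leq k}(\Gamma)\leq\kappa_{\leq k}(\Delta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lift a generating set of $\Delta$ to $\Gamma$. Each of the $d$ generators
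of $\Gamma$ is a word in the lifts times an element of the kernel.
Adjoining these $d$ kernel elements gives a generating set of $\Gamma$,
and they act trivially in every representation pulled back from $\Delta$.
This proves (i). If $\Gamma$ is finite, every generating $k$-tuple of
$\Delta$ lifts to a generating $k$-tuple of $\Gamma$ by Gasch\"utz's lemma
\cite{Gaschutz}, which gives (ii).
\end{proof}

The next lemma is a standard finite counterpart of the quasi-regular
estimate in \cite[Lemma~2.1]{Yao}.

\begin{lemma}\label{lem:permutation}
Let $G=\langle S\rangle$ act on a finite set $\Omega$, and let
$\varnothing\neq A\subseteq\Omega$. Suppose that
$|sA\setminus A|\leq\delta|A|$ for all $s\in S$, and that
$|gA\cap A|\leq|A|/2$ for some $g\in G$. Then $\kappa(G,S)^2\leq8\delta$.
\end{lemma}

\begin{proof}
Let $\xi$ be the projection of $1_A$ to the orthogonal complement of the
invariant vectors in $\ell^2(\Omega)$. Then
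$4\|\xi\|^2\geq\|g\xi-\xi\|^2\geq|A|$, while
$\|s\xi-\xi\|^2\leq2\delta|A|$ for $s\in S$.
\end{proof}

An abelian chief factor $V=M/N$ of a finite group $G$ is an irreducible
$\F_pG$-module for some prime $p$. It is \emph{complemented} if
$G/N=V\rtimes H$ for some subgroup $H$. The relation between expansion in
$V\rtimes H$ and the orbits of $H$ on $V$ comes from \cite{ALW}. We need
only its easy direction.

\begin{lemma}\label{lem:affine}
Let $V$ be a complemented abelian chief factor of a finite $d$-generated
group $G$. For all nonzero $v\in V$ and $\xi\in V^*$,
\[
 \kappa_{\leq d+1}(G)^2\leq4\Pr_{g\in G}\bigl[\xi(gv)\neq0\bigr].
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:lift}(ii), we may assume that $G=V\rtimes H$. Since $V$
is irreducible, $G$ is generated by $v$ and $d$ generators of $H$.
Let $\mathcal O=\{\xi\circ h:h\in H\}$, and let $G$ act on
$\ell^2(\mathcal O)$ by
\[
 (uf)(\eta)=e^{2\pi i\eta(u)/p}f(\eta),\qquad
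 (hf)(\eta)=f(\eta\circ h)\qquad(u\in V,\ h\in H).
\]
There is no nonzero $V$-invariant vector, because $0\notin\mathcal O$.
The constant unit vector is fixed by $H$, and the square of its
displacement by $v$ is at most $4\Pr_{\eta\in\mathcal O}[\eta(v)\neq0]$.
\end{proof}

The last estimate is due to Lubotzky and Weiss \cite{LW}.

\begin{lemma}\label{lem:abelianization}
Let $G$ be a finite $d$-generated group with $\kappa_{\leq d}(G)\geq\eps$,
and let $M$ be a normal subgroup of index at most $j$. Then $|G/[M,M]|$ is
bounded in terms of $d$, $\eps$ and $j$.
\end{lemma}

\begin{proof}
Write $G$ as a quotient of the free group $\mathbf F$ on $s_1,\dots,s_d$,
and let $N$ be the preimage of $M$. Given $d$ and $j$, there are finitely
many possibilities for $N$. The group $\mathbf F/[N,N]$ is virtually
abelian, so it has a finite subset $A$, depending only on $N$ and $\eps$,
with $|s_iA\triangle A|<\eps^2|A|/2$ for all $i$. Let $\nu$ be the image
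in $\overline G=G/[M,M]$ of the uniform measure on $A$. Then
\[
 \|s_i\sqrt\nu-\sqrt\nu\|_2^2\leq\|s_i\nu-\nu\|_1<\eps^2/2.
\]
The projection of $\sqrt\nu$ to the constants has squared norm at most
$|A|/|\overline G|$. Thus $|\overline G|\geq2|A|$ would contradict
$\kappa_{\leq d}(G)\geq\eps$.
\end{proof}

We shall often use that the intersection of all subgroups of index at most
$j$ in a $d$-generated group has index bounded in terms of $d$ and $j$.

\section{Nonabelian chief factors}\label{sec:nonabelian}

For a nonabelian finite simple group $T$, let $\rho(T)=m$ if $T=\Alt(m)$,
let $\rho(T)$ be the rank of the $BN$-pair if $T$ is of Lie type, and let
$\rho(T)=1$ otherwise. In the finitely many ambiguous cases either value
may be used. Non-expanding generating sets of $T$ itself appear in
\cite{LW,Somlai}. We need a version that is compatible with all
automorphisms of $T$.

\begin{lemma}\label{lem:simple}
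There is an absolute constant $c_0$ such that every nonabelian finite
simple group $T$ has a generating set $S_T$ of size at most $8$, and a
nonempty set $A$ of nontrivial subgroups, with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
 \item For every $\alpha\in\Aut(T)$, the set $\alpha(A)$ is
 $T$-conjugate to $A$.
 \item $|tAt^{-1}\cap A|\leq|A|/2$ for some $t\in T$.
 \item $|sAs^{-1}\setminus A|\leq c_0|A|/\rho(T)$ for every $s\in S_T$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\rho(T)$ is at most a fixed constant, let $A$ consist of one
nontrivial Sylow subgroup and let $S_T$ be a generating pair. We may
therefore assume that $\rho(T)$ is large, so that $T$ is alternating or
classical.

Let $T=\Alt(m)$ and $B=\{1,\dots,\lfloor m/2\rfloor\}$. Let $A$ consist of
the subgroups generated by a $3$-cycle supported in $B$. Property (i)
holds because $\Aut(T)=\Sym(m)$, and (ii) holds for any $t$ with
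$tB\cap B=\varnothing$. Let $S_T$ consist of generating pairs of $\Alt(B)$
and of $\Alt(B^c\cup\{1,2\})$. The first pair preserves $A$. The second
fixes every member whose support avoids $1$ and $2$, and the remaining
members form a proportion at most $6/|B|$ of $A$.

Now let $T$ be classical, possibly twisted. We use the standard facts in
\cite[Sections~2.3--2.5]{GLS}. Let $A$ be the set of root subgroups
$X_\alpha$ of $T$. They generate $T$ and are indexed by the rays of a root
system of rank $\rho(T)$. These rays are spanned by the vectors $e_i-e_j$
and, depending on the type, by $\pm(e_i+e_j)$ and $\pm e_i$. Here
$1\leq i\neq j\leq m$ and $m\in\{\rho(T),\rho(T)+1\}$. In particular,
$m(m-1)\leq|A|\leq2m^2$.

Every automorphism of $T$ is a product of inner, diagonal, field and graph
automorphisms, and the last three kinds preserve $A$. This gives (i).
Proper subgroups of $T$ have index at least $2^{\rho(T)}\geq2|A|$
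\cite[Theorem~5.2.2]{KL}. Hence a random conjugate of $X_\alpha$ belongs
to $A$ with probability at most $1/2$, and (ii) follows by averaging.

Choose two monomial elements inducing generators of the subgroup $\Sym(m)$
of the Weyl group. They preserve $A$. For each of the rays
$\beta\in\{e_1-e_2,\ e_1+e_2,\ e_1\}$ that occurs, the group
$\langle X_\beta,X_{-\beta}\rangle$ is a central quotient of some
$\SL_2(q)$ or $\operatorname{SU}_3(q)$, and we choose two generators for
it. These at most eight elements form $S_T$. The group they generate
contains every root subgroup, so it is $T$. By the Chevalley commutator
relations, $X_{\pm\beta}$ centralizes $X_{\pm e_i\pm e_j}$ whenever
$i,j\geq3$. Thus each element of $S_T$ moves at most $10m$ members out of
$A$, which proves (iii).
\end{proof}

\begin{proposition}\label{prop:nonabelian}
If a finite $d$-generated group $G$ has a nonabelian chief factor $T^k$,
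with $T$ simple, then
\[
 \kappa_{\leq d+8}(G)^2\leq\frac{8c_0}{k\rho(T)}.
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:lift}(ii), we may assume that the chief factor is a
minimal normal subgroup $N=T_1\times\dots\times T_k$. Identify each $T_i$
with $T$, let $A_i$ be the set of subgroups of $T_i$ given by
Lemma~\ref{lem:simple}, and put $A=\bigsqcup_iA_i$.

Let $x_1,\dots,x_d$ generate $G$. By Lemma~\ref{lem:simple}(i), we can
multiply each $x_j$ by an element of $N$ to obtain an element $h_j$ that
preserves $A$ under conjugation. Put $S=\{h_1,\dots,h_d\}\cup S_{T_1}$.
The subgroup $\langle S\rangle$ surjects onto $G/N$, so it permutes the
$T_i$ transitively. It contains $T_1$, and hence equals $G$. The elements
of $S_{T_1}$ fix all members of $A_i$ for $i\neq1$. Lemma~\ref{lem:permutation}
now applies to the action of $G$ on its subgroups, with
$\delta=c_0/(k\rho(T))$ and $g=(t,\dots,t)$.
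\end{proof}

\section{Isotropic subspaces with large intersections}\label{sec:isotropic}

Let $r$ be a prime, and let $W$ be a finite-dimensional $\F_r$-space with
a nondegenerate alternating form $\omega$. A subspace is \emph{isotropic}
if $\omega$ vanishes identically on it. We use the Chevalley--Warning
theorem in the following form: $k$ quadratic forms in more than $2k$
variables over $\F_r$ have a nonzero common zero.

\begin{proposition}\label{prop:isotropic}
Let $\cG$ be a group of similitudes of $W$. Let $J$ be a group of
isometries of $W$, of order prime to $r$, with at most $s$ conjugates
under $\cG$. Let $t\geq1$ be an integer. Suppose that $W$ has a
$J$-submodule $Y$ with
\[
 \dim Y>2st|J|^4,
\]
all of whose absolutely irreducible constituents have dimension at
least $3$. Then there are isotropic subspaces $L,L'\leq W$ such that
\[
 \dim(gL\cap L')\geq t\qquad\text{for every }g\in\cG.
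\]
\end{proposition}

\begin{proof}
Let $\fA$ be the span of $J$ in $\End(W)$. It is a semisimple algebra of
dimension at most $|J|$. It is stable under the adjoint involution $*$ of
$\omega$, since $x^*=x^{-1}$ for $x\in J$. Choose a simple factor $\fB$ of
$\fA$ whose identity element $f$ satisfies $\dim fY\geq\dim Y/|J|$.
By hypothesis, $\fB\cong M_n(\F_{r^k})$ with $n\geq3$.

We first construct $L'$. Let $e$ be a primitive idempotent of $\fB$. Then
$\dim_{\F_r}\fB e=nk$. Since $e^*$ is also a primitive idempotent of $\fA$,
we have $\dim_{\F_r}e^*\fA e\leq k$. The map $a\mapsto a^*a$ from $\fB e$
to $e^*\fA e$ is quadratic and $nk>2k$, so there is a nonzero $a\in\fB$
with $a^*a=0$. The subspace $L'=aW$ is isotropic.

For $g\in\cG$, the algebra $g^{-1}\fB g$ is a simple factor of the span of
$g^{-1}Jg$. There are therefore at most $s|J|$ such algebras. List them as
$\fB_1,\dots,\fB_N$, repeating each one $t$ times, so that $N\leq st|J|$.
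Let $f_i$ be the identity element of $\fB_i$, and let $J_i$ be a conjugate
of $J$ whose span contains $\fB_i$. Note that
\[
 \dim f_iW=\dim fW>2N|J|^2.
\]
We construct nonzero $\fB_i$-submodules $M_i\leq f_iW$, of dimension at
most $|J|$, such that each sum $L_i=M_1+\dots+M_i$ is direct and isotropic.

Suppose that $L_{i-1}$ has been constructed, starting from $L_0=0$.
Let $C$ be a complement to $L_{i-1}$ in $L_{i-1}^\perp$. Its codimension
in $W$ is at most $2(N-1)|J|$. Hence
\[
 C'=\{w\in f_iW:\fB_iw\subseteq C\}
\]
has codimension at most $2(N-1)|J|^2$ in $f_iW$, and so $\dim C'>2|J|$.
Thus there is a nonzero $w\in C'$ with $\omega(w,xw)=0$ for all $x\in J_i$.
Since $J_i$ is a group of isometries, the span of $J_iw$ is isotropic.
We may therefore take $M_i=\fB_iw$.

Put $L=L_N$ and let $g\in\cG$. There are $t$ indices $i$ with
$\fB_i=g^{-1}\fB g$. For each of them, the simple algebra $\fB_i$ acts
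faithfully on $M_i$, so $(g^{-1}ag)M_i$ is a nonzero subspace of
$M_i\cap g^{-1}L'$. The sum of the $M_i$ is direct, and hence
$\dim(L\cap g^{-1}L')\geq t$.
\end{proof}

\section{Sparse matrix coefficients}\label{sec:sparse}

We now turn large intersections into vanishing matrix coefficients.
The vectors used here are finite-field analogues of the stabilizer states
of quantum information theory.

Let $U$ be a finite-dimensional $\F_p$-space, and let
$E\triangleleft\cG\leq\GL(U)$. Assume that $U$ is a direct sum of
isomorphic irreducible $E$-modules, and that $W=E/Z(E)$ is a nontrivial
elementary abelian $r$-group. By Schur's lemma, $Z(E)$ is cyclic and $z-1$
is invertible for every $1\neq z\in Z(E)$. The commutator defines a
nondegenerate alternating form on $W$ with values in $[E,E]\cong\F_r$, and
$\cG$ acts on $W$ by similitudes.

\begin{proposition}\label{prop:sparse}
Suppose that $L,L'\leq W$ are isotropic and that $\dim(gL\cap L')\geq t$
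for all $g\in\cG$. Then there are nonzero $v\in U$ and $\xi\in U^*$ with
\[
 \Pr_{g\in\cG}\bigl[\xi(gv)\neq0\bigr]\leq r^{1-t}.
\]
\end{proposition}

\begin{proof}
Write $Z=Z(E)$. The preimages $A,A'\leq E$ of $L,L'$ are abelian.
Choose $v\neq0$ in an irreducible $A$-submodule of $U$, and $\xi\neq0$ in
an irreducible $A'$-submodule of $U^*$. Let $N\leq A$ and $N'\leq A'$ be
the kernels of these two submodules. Then $A/N$ is cyclic and
$N'\cap Z=1$.

Fix $g\in\cG$, and put
\[
 D=gAg^{-1}\cap A',\qquad D_0=gNg^{-1}\cap A'.
\]
The group $D$ contains $Z$, so it is normal in $E$, and $|D/Z|\geq r^t$.
The quotient $D/D_0Z$ is both cyclic and elementary abelian. Hence
$|D_0Z/Z|\geq r^{t-1}$.

Suppose that $e\in E$ satisfies $\xi(egv)\neq0$. Every $x\in eD_0e^{-1}$
lies in $A'$ and fixes $egv$. On the irreducible $A'$-module containing
$\xi$, composition with $x-1$ is either zero or invertible. In the second
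case $\xi=\xi'\circ(x-1)$ for some $\xi'$, which forces $\xi(egv)=0$.
Therefore $eD_0e^{-1}\leq N'$.

If $e'$ is another such element and $x\in D_0$, then
$(exe^{-1})(e'xe'^{-1})^{-1}$ lies in $N'\cap Z=1$. Thus all such elements
lie in one coset of $C_E(D_0)$. By nondegeneracy of the commutator form,
$[E:C_E(D_0)]=|D_0Z/Z|\geq r^{t-1}$. This proves the required bound on
each coset $Eg$, and hence on $\cG$.
\end{proof}

\section{Abelian chief factors}\label{sec:abelian}

Throughout this section, $G$ is a finite $d$-generated group such that
\begin{equation}\label{eq:standing}
 \kappa_{\leq d+1}(G)\geq\eps,\qquad
 \rho(T)\leq n_0\ \text{ for all nonabelian composition factors }T.
\end{equation}
Unless stated otherwise, \emph{bounded} means bounded in terms of $d$,
$\eps$ and $n_0$.

We use two further known results. The first follows from Gasch\"utz's
theorems on the Frattini subgroup \cite[Kapitel~III, \S\S3--4]{Huppert}.

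\begin{lemma}\label{lem:gaschutz}
Let $S$ be a solvable normal subgroup of a finite group $H$. If an element
of $S$ centralizes all complemented chief factors of $H$ lying in $F(S)$,
then it belongs to $F(S)$.
\end{lemma}

\begin{proof}
Put $\Phi=S\cap\Phi(H)$. Then $F(S/\Phi)=F(S)/\Phi$. This group meets
$\Phi(H/\Phi)$ trivially, so it is a direct product of complemented
abelian minimal normal subgroups of $H/\Phi$. As the Fitting subgroup of
the solvable group $S/\Phi$, it contains its own centralizer in $S/\Phi$.
\end{proof}

The second is the theorem of Babai, Cameron and P\'alfy \cite{BCP}, applied
to the primitive affine groups associated with the irreducible summands.

\begin{theorem}[Babai--Cameron--P\'alfy]\label{thm:BCP}
For every $n_0$ there is $c_1$ with the following property. Let $C$ act
faithfully and completely reducibly on a finite vector space $M$. If
$\rho(T)\leq n_0$ for all nonabelian composition factors $T$ of $C$, then
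$|C|\leq|M|^{c_1}$.
\end{theorem}

\subsection{The groups induced on complemented factors}

Let $\cV$ be the set of complemented abelian chief factors of $G$, and put
$\delta=\eps^2/4$. By Lemma~\ref{lem:affine},
\begin{equation}\label{eq:dense}
 \Pr_{g\in G}\bigl[\xi(gv)\neq0\bigr]\geq\delta
 \qquad(V\in\cV,\ 0\neq v\in V,\ 0\neq\xi\in V^*).
\end{equation}
It follows that the restriction of $V\in\cV$ to a normal subgroup has at
most $1/\delta$ homogeneous components. Indeed, $G$ permutes them
transitively, and we may take $v$ in one component and $\xi$ vanishing on
all the others.

Let $G_1$ be the intersection of the subgroups of index at most $1/\delta$
in $G$. It stabilizes all these components. Put
\[
 P=[G_1,G_1],\qquad b=[G:P].
\]
By Lemma~\ref{lem:abelianization}, $b$ is bounded. For $V\in\cV$, define
\[
 K_V=P/C_P(V),\qquad F_V=F(K_V),\qquad Z_V=Z(K_V),\qquad X_V=F_V/Z_V.
\]
The group $G$ acts on each of these by conjugation. For $V,V'\in\cV$, write
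$V'\prec V$ if $V'$ is isomorphic to a $G$-chief factor of $F_V$.
The next three lemmas adapt the classical structure theory of primitive
linear groups \cite[Chapter~I]{MW} to this setting.

\begin{lemma}\label{lem:structure}
Let $V\in\cV$ and $x=|X_V|$.
\begin{enumerate}[label=\textup{(\roman*)}]
 \item Every $G$-invariant abelian subgroup of $K_V$ lies in $Z_V$.
 \item $X_V$ is abelian, and $Z_V$ is generated by at most $b$ elements.
 \item $[K_V:C_{K_V}(F_V)]\leq x^{b+\log_2x}$, and
 $\Rad(K_V)\cap C_{K_V}(F_V)=Z_V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A$ be as in (i), and let $U$ be a homogeneous component of $V|_A$.
The group $G_1$ acts on the cyclic group $A/C_A(U)$, so $P=[G_1,G_1]$ acts
trivially on it. The subgroups $C_A(U)$ intersect trivially, and (i)
follows.

In particular, $Z(F_V)=Z_V$. If $F_V$ had nilpotency class $c\geq3$, then
$\gamma_{c-1}(F_V)$ would be abelian, $G$-invariant and noncentral. Hence
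$X_V$ is abelian. By Clifford's theorem, $V|_P$ is a sum of at most $b$
irreducible modules, and $Z_V$ acts on each through a cyclic group.
This proves (ii).

Conjugation by $K_V$ induces automorphisms of $F_V$ that fix $Z_V$
pointwise. There are at most
$|\Aut(X_V)|\,|\Hom(X_V,Z_V)|\leq x^{\log_2x}x^b$ of these. Finally, $F_V$
is the Fitting subgroup of $\Rad(K_V)$, so its centralizer in $\Rad(K_V)$
is $Z(F_V)$.
\end{proof}

Recall that if $E$ is a finite nilpotent group of class at most $2$ and
$\sigma$ is an absolutely irreducible representation, then
\begin{equation}\label{eq:heisenberg}
 [E:Z(\sigma)]=(\dim\sigma)^2,
\end{equation}
where $Z(\sigma)=\{x\in E:[x,E]\leq\ker\sigma\}$ is the subgroup acting by
scalars. This also holds in positive characteristic, because the order of
$\sigma(E)$ is prime to the characteristic.

\begin{lemma}\label{lem:degree}
Let $V\in\cV$, and let $W$ be an irreducible $G$-module over a finite prime
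field with $C_P(W)=C_P(V)$. Let $Z_V\leq E\leq F_V$ be $G$-invariant.
Then every absolutely irreducible constituent $\sigma$ of $W|_E$ satisfies
\[
 \dim\sigma\geq[E:Z_V]^{1/(2b)}.
\]
\end{lemma}

\begin{proof}
Since $P$ centralizes $[E,E]\leq Z_V$, it normalizes $Z(\sigma)$. Thus
$Z(\sigma)$ has at most $b$ conjugates under $G$. The group $E$ acts
faithfully on $W$, so the $G$-conjugates of $\ker\sigma$ intersect
trivially by Clifford's theorem. The conjugates of $Z(\sigma)$ therefore
intersect in $Z(E)$, which equals $Z_V$ by Lemma~\ref{lem:structure}(i).
Now \eqref{eq:heisenberg} gives $[E:Z_V]\leq(\dim\sigma)^{2b}$.
\end{proof}

\begin{lemma}\label{lem:socle}
Suppose that $V'\prec V$ and $K_{V'}\neq1$. Then there is a $G$-invariant
subgroup $Z_V<E\leq F_V$ such that $Z(E)=Z_V$, the $G$-module $W=E/Z_V$ is
irreducible, and $C_P(W)=C_P(V')$.
\end{lemma}

\begin{proof}
Since $P$ centralizes $Z_V$ but not $V'$, the module $V'$ is a composition
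factor of $X_V$. Let $S/Z_V=\bigoplus_jW_j$ be the socle of the $G$-module
$X_V$, with each $W_j$ irreducible. By Lemma~\ref{lem:structure}(i),
$Z(S)=Z_V$. Hence the submodule $C_{F_V}(S)/Z_V$ meets the socle trivially,
and so it is trivial. The commutator map therefore gives a $P$-equivariant
embedding
\[
 X_V\hookrightarrow\bigoplus_j\Hom(W_j,Z_V).
\]
As a $P$-module, $\Hom(W_j,Z_V)$ is a sum of copies of $W_j^*$. Thus an
irreducible $P$-submodule $Y$ of $V'$ is dual to a $P$-constituent of some
$W=W_j$. By Clifford's theorem, both $C_P(V')$ and $C_P(W)$ equal the
intersection of the $G$-conjugates of $C_P(Y)$. Let $E$ be the preimage of
$W$ in $F_V$. Then $Z(E)=Z_V$, again by Lemma~\ref{lem:structure}(i).
\end{proof}

\subsection{Three consecutive layers}

The following proposition is the main step of the paper.

\begin{proposition}\label{prop:three}
If $V_2\prec V_1\prec V_0$, then $|X_{V_2}|$ is bounded.
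\end{proposition}

\begin{proof}
Write $K_i,F_i,Z_i,X_i$ for the groups attached to $V_i$. Fix a positive
integer $t$ with $2^{1-t}<\delta$. We assume that $x=|X_2|$ is large in
terms of $d,\eps,n_0$, and contradict \eqref{eq:dense} for $V_0$.

Since $K_2\neq1$, Lemma~\ref{lem:socle} gives $E_1\leq F_1$ such that
$W_2=E_1/Z_1$ is irreducible and $C_P(W_2)=C_P(V_2)$. In particular,
$K_1\neq1$. A second application gives $E_0\leq F_0$ such that
$W_1=E_0/Z_0$ is irreducible and $C_P(W_1)=C_P(V_1)$. Let $r$ and $\ell$ be
the characteristics of $W_1$ and $W_2$, and put $m=\dim_{\F_\ell}W_2$.

\smallskip
\noindent\emph{Step 1: the group induced on $W_2$ is small.}
Put $e=x^{1/(2b)}$. By Lemma~\ref{lem:degree}, every absolutely irreducible
constituent of $W_2|_{F_2}$ has dimension at least $e$. In particular,
$m\geq e$.

Let $C=C_{K_2}(F_2)$. The restriction of $W_2$ to the normal subgroup
$CF_2$ is completely reducible. Over $\overline{\F}_\ell$, each constituent
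is the tensor product of an irreducible $C$-module and an irreducible
$F_2$-module. Hence every irreducible constituent of $W_2|_C$ has
multiplicity at least $e$. This also holds over $\F_\ell$, since Schur
indices over finite fields are $1$. Taking one copy of each constituent
gives a faithful completely reducible $C$-module of dimension at most
$m/e$. By Theorem~\ref{thm:BCP} and Lemma~\ref{lem:structure}(iii),
\[
 s:=[G:C_G(W_2)]\leq b\,x^{b+\log_2x}\,\ell^{c_1m/e}.
\]
We have $x\leq m^{2b}$, and both $e$ and $m$ tend to infinity with $x$.
Thus, for large $x$ and uniformly in $\ell\geq2$,
\begin{equation}\label{eq:small}
 m\geq4b,\qquad 2st\,\ell^{8b+16}<\ell^{m/(2b)}.
\end{equation}

\smallskip
\noindent\emph{Step 2: the symplectic space.}
Let $U$ be a homogeneous component of $V_0|_{E_0}$. Its stabilizer $G_U$
contains $P$. Let $E\triangleleft\cG$ be the images of $E_0$ and $G_U$ in
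$\GL(U)$. The group $E_0$ is nonabelian and acts faithfully on $V_0$, and
the components are conjugate. Hence $E$ is nonabelian. So $W=E/Z(E)$ is a
nonzero $G_U$-equivariant quotient of $W_1$, and we are in the setting of
Section~\ref{sec:sparse}. Since $P$ centralizes $[E_0,E_0]$, it acts on $W$
by isometries. This action factors through $P/C_P(W_1)=K_1$.

Let $Y$ be an irreducible $P$-submodule of $W$. It is isomorphic to a
summand of $W_1|_P$. Let $\sigma$ be an absolutely irreducible constituent
of $Y|_{E_1}$. By Lemma~\ref{lem:degree},
\begin{equation}\label{eq:large}
 \dim Y\geq\dim\sigma\geq\ell^{m/(2b)}.
\end{equation}
The scalars $\beta(u,u')=\sigma([u,u'])$ define an alternating form on
$W_2$ with values in the $\ell$th roots of unity of $\overline{\F}_r$.
By \eqref{eq:heisenberg}, its rank is at least $m/b\geq4$. In particular,
$\ell\neq r$. Since $Z_1$ is central in $K_1$ and $Y$ is irreducible, the
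characters of $Z_1$ occurring in $Y$ are Galois conjugate. Another choice
of $\sigma$ therefore replaces $\beta$ by a power prime to $\ell$.

\smallskip
\noindent\emph{Step 3: a small subgroup with few conjugates.}
Commutators in $E_1$ are central of order dividing $\ell$, so
$u\mapsto u^{\ell^2}$ is a homomorphism $E_1\to Z_1$. Let $Q$ be its
kernel. By Lemma~\ref{lem:structure}(ii), $E_1/Q$ is generated by at most
$b<m$ elements. Hence $Q\not\leq Z_1$, and irreducibility of $W_2$ gives
$QZ_1=E_1$. Also, $|Q\cap Z_1|\leq\ell^{2b}$.

Choose a four-dimensional subspace $D\leq W_2$ on which $\beta$ is
nondegenerate. Let $Q_D$ be its preimage in $Q$, and let $J$ be the image
of $Q_D$ in $\GL(W)$. Then $J$ is an $\ell$-group of isometries and
$|J|\leq\ell^{2b+4}$. Since $gQ_Dg^{-1}=Q_{gD}$, the group $J$ has at most
$s$ conjugates under $\cG$. By \eqref{eq:heisenberg} and the choice of $D$,
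every absolutely irreducible constituent of $Y|_J$ has dimension
$\ell^2\geq4$.

\smallskip
\noindent\emph{Step 4: the contradiction.}
By \eqref{eq:small} and \eqref{eq:large}, $\dim Y>2st|J|^4$.
Propositions~\ref{prop:isotropic} and~\ref{prop:sparse} give nonzero
$v\in U$ and $\xi\in U^*$ with
\[
 \Pr_{g\in G_U}\bigl[\xi(gv)\neq0\bigr]\leq r^{1-t}<\delta.
\]
Extend $\xi$ by zero on the other homogeneous components of $V_0$.
Then $\xi(gv)=0$ for all $g\notin G_U$. This contradicts \eqref{eq:dense}.
\end{proof}

\subsection{Consequences for the solvable radical}

\begin{corollary}\label{cor:radical}
There is a normal subgroup $P_1$ of $G$, of bounded index, such that
$R^{(5)}\leq F(G)$ for every solvable normal subgroup $R$ of $G$ contained
in $P_1$.
\end{corollary}

\begin{proof}
Let $P_1$ consist of the elements of $P$ that centralize $F_{V_2}$ for
every chain $V_2\prec V_1\prec V_0$. By Proposition~\ref{prop:three} and
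Lemma~\ref{lem:structure}(iii), it is an intersection of normal subgroups
of bounded index in $G$. Thus it has bounded index.

Let $R$ be as in the statement. By Lemma~\ref{lem:structure}(iii), the
image of $R$ in each $K_{V_2}$ is abelian, so $R^{(1)}$ centralizes $V_2$.
Now fix $V_1\prec V_0$ and apply Lemma~\ref{lem:gaschutz} to the normal
subgroup $\Rad(K_{V_1})$ of $G/C_P(V_1)$. It shows that the image of
$R^{(1)}$ in $K_{V_1}$ lies in the metabelian group $F_{V_1}$. Hence
$R^{(3)}$ centralizes $V_1$. The same argument shows that $R^{(5)}$
centralizes every $V_0\in\cV$. Lemma~\ref{lem:gaschutz}, applied to
$\Rad(G)$, finishes the proof.
\end{proof}

\begin{corollary}\label{cor:frattini}
The order of $G/\Phi(G)$ is bounded in terms of $d$, $\eps$, $n_0$ and
$j=[G:\Rad(G)]$.
\end{corollary}

\begin{proof}
In this proof, bounds may also depend on $j$. For $V\in\cV$ we have
$[K_V:\Rad(K_V)]\leq j$. If $[\Rad(K_V):F_V]$ is bounded, then so is
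$|K_V|$. Indeed, the preimage of $F_V$ is then normal of bounded index in
$G$, and $F_V$ is metabelian, so we can apply
Lemma~\ref{lem:abelianization} twice.

By Proposition~\ref{prop:three} and Lemma~\ref{lem:structure}(iii), it
follows that $|K_{V_2}|$ is bounded whenever $V_2\prec V_1\prec V_0$.
Thus one subgroup of bounded index in $G$ centralizes all such $V_2$.
By Lemma~\ref{lem:gaschutz}, $[\Rad(K_{V_1}):F_{V_1}]$ is bounded whenever
$V_1\prec V_0$, and hence so is $|K_{V_1}|$. Repeating this argument bounds
$|K_{V_0}|$ for all $V_0\in\cV$, and then bounds $[G:F(G)]$. Finally,
$[F(G),F(G)]\leq\Phi(G)$, so Lemma~\ref{lem:abelianization} bounds
$|G/\Phi(G)|$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

Theorem~\ref{thm:solvable} is the case $j=1$ of
Corollary~\ref{cor:frattini}.

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Put $n_0=8c_0/\eps^2$. By Proposition~\ref{prop:nonabelian}, every
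nonabelian chief factor $T^k$ of $G$ satisfies $k\rho(T)\leq n_0$.
In particular, \eqref{eq:standing} holds, and the nonabelian chief factors
that are not of Lie type have bounded order.

There is therefore a normal subgroup $G_2$ of bounded index that
normalizes every simple factor of every nonabelian chief factor, and
centralizes those not of Lie type. The outer automorphism group of a finite
simple group is solvable of derived length at most $3$. Hence $G_2^{(3)}$
acts on each nonabelian chief factor by inner automorphisms. Put
$G_0=G_2^{(3)}\cap P_1$, with $P_1$ as in Corollary~\ref{cor:radical}.
It has bounded index by Lemma~\ref{lem:abelianization}, which gives (i).

Let $R$ consist of the elements of $G_0$ that centralize all nonabelian
chief factors of $G$. This normal subgroup has no nonabelian $G$-chief
factor, so it is solvable, and (iii) follows from
Corollary~\ref{cor:radical}. The image of $G_0$ in the inner automorphism
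group of a nonabelian chief factor is $G$-invariant, and so it is trivial
or the whole group. Thus $G_0/R$ is a subdirect product of nonabelian
simple groups of Lie type of rank at most $n_0$. Such a subdirect product
is a direct product of some of these groups, which gives (ii).
The last assertion follows from Corollary~\ref{cor:frattini}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that $\Gamma$ has an infinite linear quotient $\Delta$, over
any field. Then $\kappa_{\leq d+2}(\Delta)=0$ by \cite[Theorem~1.1]{GLY},
and $\tau_{\mathrm u}(\Delta)=0$ by \cite[Theorem~1.1 and the discussion
following it]{LY}. Lemma~\ref{lem:lift}(i) gives
$\kappa_{\leq2d+2}(\Gamma)=0$ and $\tau_{\mathrm u}(\Gamma)=0$.

Now suppose that $\Gamma$ has no infinite linear quotient. It suffices to
prove that $\eps=\tau_{\leq2d+8}(\Gamma)$ is zero, so assume that $\eps>0$.
By Lemma~\ref{lem:lift}(i), every finite quotient $G$ of $\Gamma$ satisfies
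$\kappa_{\leq d+8}(G)\geq\eps$. Let $R\leq G_0\leq G$ be given by
Theorem~\ref{thm:finite}.

Since $\Gamma$ is finitely generated, its infinitely many maximal subgroups
of finite index have unbounded index. Hence $|G/\Phi(G)|$ is unbounded as
$G$ varies, and therefore so is $|G_0/R|$. There are finitely many
possibilities for the preimage of $G_0$ in $\Gamma$. Thus a single
finite-index subgroup $\Lambda$ maps onto arbitrarily large products of
simple groups of Lie type of bounded rank. As $\Lambda$ has only finitely
many homomorphisms to each finite group, it maps onto such simple groups
$T_1,T_2,\dots$ with $|T_i|\to\infty$.

The ranks are bounded, so there are an integer $N$ and finite fields $k_i$
with $T_i\leq\GL_N(k_i)$. Taking a nonprincipal ultraproduct gives a
homomorphism $\Lambda\to\GL_N(k)$ for a field $k$. If its image were
finite, its kernel would be finitely generated and would therefore map
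trivially to infinitely many $T_i$. This is impossible because
$|T_i|\to\infty$. So the image is infinite, and the induced representation
gives an infinite linear quotient of $\Gamma$. This contradiction shows
that $\eps=0$.
\end{proof}

\end{document}
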